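# A short proof of Thorup's concentration theorem for priority sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thorup (STOC 2013) proved that concentration bounds for sampling with a fixed threshold carry over to priority sampling, where the threshold is random. In particular, 2-independent hashing suffices. His proof divides the weights into an unbounded number of layers and balances two geometric series. We prove the theorem with a union bound over six events and one telescoping sum. The proof uses the tail bound at only one probability level and gives slightly better constants.

## 1. The theorem and its history

### Setting

There are $n$ items with weights $w_i>0$. Item $i$ has a hash value $h_i$, uniform in $(0,1)$, and a *priority* $q_i=w_i/h_i$. The $h_i$ need not be independent. For a threshold $t>0$, the estimate of $w_i$ is
$$\widehat w_i^{\,t}=[q_i>t]\,\max\{w_i,t\},$$
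where $[\,\cdot\,]$ denotes an indicator. *Priority sampling* [DLT] with sample size $k<n$ uses the random threshold $\tau$, the $(k+1)$st largest priority.

Fix fractions $f_i\in[0,1]$. We estimate $\sum_i f_iw_i$ by $\sum_i f_i\widehat w_i^{\,\tau}$. Subset sums are the case $f_i\in\{0,1\}$. Items heavier than the threshold are estimated exactly, so the error at threshold $t$ is
$$\operatorname{err}(t)=\sum_i f_i(\widehat w_i^{\,t}-w_i)=t\sum_{w_i\le t}f_i\Big([q_i>t]-\frac{w_i}{t}\Big).\tag{1}$$
Put
$$F(t)=\sum_{w_i\le t}f_iw_i,\qquad W(t)=\sum_{w_i\le t}w_i .$$
Almost surely no priority equals a weight, so $F(\tau)$ is the quantity written $fw_{<\tau}$ in [T].

A *threshold sum* is a random variable
$$X=\sum_i g_i[q_i>t]\qquad\text{or}\qquad X=\sum_i g_i[q_i\le t],$$
where $t>0$ and the coefficients $g_i\in[0,1]$ are deterministic.

### Thorup's theorem

Thorup describes the hash function by a tail bound $\wp$:
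$$\Pr[\,|X-\mu|>\delta\mu\,]\le\wp(\mu,\delta)\qquad(\mu=\mathbb EX>0,\ \delta>0).\tag{2}$$
We assume (2) for threshold sums supported on the items with $w_i<t$. These are the sums to which he applies it: the first form counts sampled items [T, §3.1], and the second counts lost items [T, §3.5]. The function $\wp$ must be *well-behaved* [T, Definition 4]:

- **(a)** $\wp$ is continuous and strictly decreasing in both arguments.
- **(b)** If $\mu'<\mu$ and $\mu'\delta'\ge\mu\delta$, then $\wp(\mu',\delta')<\wp(\mu,\delta)$.
- **(c)** There is a constant $P_\wp$ such that, if $\delta_0,\delta_1\le1$, $\wp(\mu_0,\delta_0)<P_\wp$ and $\mu_0\delta_0^2<\mu_1\delta_1^2$, then $\wp(\mu_0,\delta_0)\ge\frac{\mu_0\delta_0^2}{\mu_1\delta_1^2}\,\wp(\mu_1,\delta_1)$.

The ratio in (c) is as printed in [T]. The proof there uses the stronger condition with the ratio inverted. Our proof works under either reading.

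Define $\delta(\mu,P)$ by $\wp(\mu,\delta(\mu,P))=P$. The following is the main result of [T].

**Theorem A** (Thorup [T, Theorem 5]). *Assume (2) and (a)–(c). Let $P\in(0,1)$ with $P\le P_\wp$, and let $\Delta=6\,\delta\big(F(\tau)/(3\tau),P\big)$. Then*
$$\Pr\big[\,\Delta\le2\ \text{ and }\ |\operatorname{err}(\tau)|>\Delta F(\tau)\,\big]\le6P .$$

### Previous proofs

The only earlier proof of Theorem A that I know is Thorup's [T, §§3.3–3.5]. The difficulty is that $F(t)$, and hence the permitted error, can change by an unbounded factor over the likely range of $\tau$.

Thorup proves four lemmas about this range and splits it in two at an "ideal" threshold. He cuts each part into layers along which $F$ halves, and analyzes the intermediate layers and the last layer separately. He then sums one geometric series for the errors and another for the failure probabilities. The second series requires $\wp$ to keep decaying below the level $P$.

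Szegedy [S] proved that priority sampling has nearly optimal variance, and Daliri, Freire, Musco, Santos and Zhang [D+] gave a short proof of his bound $(\sum_i w_i)^2/(k-1)$. These results assume fully independent hash values, and they do not give Theorem A.

### What is new

We prove the following statement directly. Section 3 checks that it contains Theorem A with its original constants.

**Theorem B.** *Let $C>0$ and $P\in(0,1)$. Suppose that every threshold sum $X$ satisfies*
$$\Pr\big[\,|X-\mathbb EX|>\sqrt{Cv}\,\big]\le P\qquad\text{for all }v\ge\max\{\mathbb EX,\,C\}.\tag{H}$$
*Then*
$$\Pr\Big[\,F(\tau)\ge16\,C\tau\ \text{ and }\ |\operatorname{err}(\tau)|>10\sqrt{C\tau F(\tau)}\,\Big]\le6P .$$

For example, 2-independent hashing gives $\operatorname{Var}X\le\mathbb EX$, so (H) holds with $C=1/P$ by Chebyshev's inequality. In this notation, Theorem A has $27$ in place of $16$ and $\sqrt{108}$ in place of $10$.

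Two ideas remove the layers.

1. We confine $\tau$ to a single window, defined by how much the expected sample size drops across it. The defining equation bounds both the chance that any one large item is lost and the expected number of large items lost.
2. We charge the loss of a large item $i$ at a rate proportional to $1/\sqrt{F(w_i)}$. One threshold sum then controls the losses at all scales, and the bound on its mean telescopes.

From [T] we keep the use of a quantile of $\tau$, the sandwiching of small items between two fixed thresholds, and the counting of lost large items. The reweighting is in the spirit of Kronecker's lemma and the Hájek–Rényi inequality [HR]. The telescoping estimate is familiar from online learning [ACG]. No result from these papers is used in the proof.

## 2. Proof of Theorem B

Let
$$N(t)=\sum_i[q_i>t],\qquad M(t)=\mathbb EN(t)=\sum_i\min\{1,w_i/t\}.$$
Then $\tau\le t$ if and only if $N(t)\le k$. The function $M$ is continuous, is nonincreasing, and tends to $0$.

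### Step 1. The left end of the window

Let
$$T=\{\,t>0:\ F(t)\ge16Ct\ \text{ and }\ \Pr[\tau\le t]>P\,\}.$$
The probability that $\tau$ lies in the half-line $\{t:\Pr[\tau\le t]\le P\}$ is at most $P$. Hence
$$\Pr[\,F(\tau)\ge16C\tau\ \text{ and }\ \tau\notin T\,]\le P.\tag{3}$$
If $T$ is empty we are done. Otherwise $\inf T\ge\min_i w_i>0$. The theorem is invariant under scaling all weights, so we may assume $\inf T=1$.

Every $t\in T$ satisfies
$$M(t)\le k+\sqrt{CW(t)/t}.$$
Indeed, $N(t)$ is a constant plus the threshold sum $\sum_{w_i\le t}[q_i>t]$, whose mean is $W(t)/t\ge C$. If the inequality failed, (H) would give $\Pr[N(t)\le k]\le P$, contrary to $t\in T$.

Write $F_1=F(1)$ and $W_1=W(1)$. Since $F$, $W$ and $M$ are right-continuous, letting $t\to1$ within $T$ gives
$$W_1\ge F_1\ge16C,\qquad M(1)\le k+\sqrt{CW_1}.\tag{4}$$

### Step 2. The right end of the window

By (4), $3\sqrt{CW_1}\le\frac34W_1<M(1)$. So there is a $b>1$ with
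$$M(b)=M(1)-3\sqrt{CW_1}.$$
Call an item *light* if $w_i\le1$ and *heavy* otherwise. Number the heavy items $1,\dots,d$ in order of nondecreasing weight. Put $\varepsilon=1-1/b$, and for the heavy items put
$$p_i=\Pr[q_i\le b]=\max\{0,\,1-w_i/b\}\le\varepsilon,\qquad y=\sum_{i\text{ heavy}}p_i .$$
Since $M(1)=W_1+d$ and $M(b)=(1-\varepsilon)W_1+d-y$, the definition of $b$ says that
$$\varepsilon W_1+y=3\sqrt{CW_1}\le\tfrac34W_1.\tag{5}$$
In particular $b\le4$ and $y\le W_1$. Now
$$N(b)=\sum_{i\text{ light}}[q_i>b]\;+\;d\;-\sum_{i\text{ heavy}}[q_i\le b],$$
and both sums have mean at most $W_1$. Apply (H) to each with $v=W_1$. With probability at least $1-2P$,
$$N(b)\le M(b)+2\sqrt{CW_1}=M(1)-\sqrt{CW_1}\le k.$$
Thus
$$\Pr[\tau>b]\le2P.\tag{6}$$

### Step 3. One sum for all the heavy items

Let $\sigma=\sqrt{CF_1}$, and define the threshold sum
$$Z=\sum_{i\text{ heavy}}g_i[q_i\le b],\qquad g_i=f_i\sqrt{F_1/F(w_i)}\in[0,1].$$
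We claim that
$$\varepsilon F_1+\mathbb EZ\le3\sigma.\tag{7}$$

Let $s_j=\varepsilon F_1+\sum_{i=1}^jf_ip_i$ for $0\le j\le d$. Heavy items satisfy $p_i\le\varepsilon\le\varepsilon w_i$, so $s_j\le\varepsilon F(w_j)$ for $j\ge1$. Therefore
$$\frac{\mathbb EZ}{\sqrt{F_1}}=\sum_{j=1}^d\frac{f_jp_j}{\sqrt{F(w_j)}}
\le\sqrt\varepsilon\sum_{j=1}^d\frac{s_j-s_{j-1}}{\sqrt{s_j}}
\le2\sqrt\varepsilon\sum_{j=1}^d\big(\sqrt{s_j}-\sqrt{s_{j-1}}\big)
=2\sqrt{\varepsilon s_d}-2\varepsilon\sqrt{F_1}.$$
The AM–GM inequality, the bound $s_d\le y+\varepsilon F_1$, and then (5) with $F_1\le W_1$ give
$$2\sqrt{\varepsilon s_d}\le\frac{\varepsilon W_1+s_d}{\sqrt{W_1}}\le\frac{\varepsilon W_1+y+\varepsilon F_1}{\sqrt{W_1}}\le3\sqrt C+\varepsilon\sqrt{F_1}.$$
Combining the two displays and multiplying by $\sqrt{F_1}$ proves (7).

### Step 4. The error throughout the window

For $t\ge1$, let $L(t)=\sum_{i\text{ light}}f_i[q_i>t]$, which has mean $F_1/t\le F_1$. By (7) and (4), also $\mathbb EZ\le3\sigma\le F_1$. Apply (H) three times with $v=F_1$. With probability at least $1-3P$,
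$$L(1)\le F_1+\sigma,\qquad L(b)\ge(1-\varepsilon)F_1-\sigma,\qquad Z\le\mathbb EZ+\sigma.\tag{8}$$
Assume (8), take any $t\in[1,b]$, and put $r=\sqrt{F(t)/F_1}\ge1$. We bound the light and heavy parts of the sum in (1).

The light items contribute $L(t)-F_1/t$. Since $L(b)\le L(t)\le L(1)$ and $(1-\varepsilon)F_1\le F_1/t\le F_1$, this has absolute value at most $\varepsilon F_1+\sigma$.

A heavy item with $w_i\le t$ satisfies $f_i\le rg_i$ and
$$-[q_i\le b]\ \le\ [q_i>t]-w_i/t\ \le\ p_i .$$
So the heavy items contribute between $-rZ$ and $r\,\mathbb EZ$. This has absolute value at most $r(\mathbb EZ+\sigma)$.

Adding the two parts, and using (7) and $t\le4$, we get
$$|\operatorname{err}(t)|\le t\,r\,(\varepsilon F_1+\mathbb EZ+2\sigma)\le5\,t\,r\sigma=5t\sqrt{CF(t)}\le10\sqrt{CtF(t)}.$$

Under (8), this holds for all $t\in[1,b]$ simultaneously. By (3) and (6), the probability that $F(\tau)\ge16C\tau$ and $\tau\notin[1,b]$ is at most $3P$. The probability that (8) fails is at most $3P$. This proves Theorem B. ∎

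## 3. Theorem B implies Theorem A

It remains to translate from $\wp$ to $C$.

**The constant $C$.** Suppose that $\delta_0,\delta_1\le1$, $\mu_0\delta_0^2=\mu_1\delta_1^2$ and $\wp(\mu_0,\delta_0)\le P$. For $\lambda>1$, conditions (a) and (c) give $\wp(\lambda\mu_0,\delta_0)\ge\wp(\lambda^2\mu_1,\delta_1)/\lambda$. Letting $\lambda\downarrow1$ gives $\wp(\mu_1,\delta_1)\le\wp(\mu_0,\delta_0)\le P$. Exchanging the two pairs shows that the two values of $\wp$ are equal.

If no pair with $\delta_0\le1$ has $\wp(\mu_0,\delta_0)=P$, the event in Theorem A is empty. Otherwise take such a pair and set $C=\mu_0\delta_0^2$. Then
$$\wp\big(v,\sqrt{C/v}\big)=P\qquad\text{for all }v\ge C.\tag{9}$$
For $v<C$, condition (a) gives $\wp(v,1)>\wp(C,1)=P$. Hence $\delta(v,P)=\sqrt{C/v}$ whenever $\delta(v,P)\le1$.

**The hypothesis.** Let $X$ be a threshold sum and let $v\ge\max\{\mathbb EX,C\}$. The terms with $w_i\ge t$ are constant. Deleting them leaves $X-\mathbb EX$ unchanged and leaves a mean $\mu\le v$. If $\mu=0$, there is no deviation. Otherwise (2), (b) and (9) give
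$$\Pr\big[\,|X-\mathbb EX|>\sqrt{Cv}\,\big]\le\wp\big(\mu,\sqrt{Cv}/\mu\big)\le\wp\big(v,\sqrt{C/v}\big)=P.$$
So (H) holds.

**The conclusion.** If $\Delta\le2$, then $\Delta=6\sqrt{3C\tau/F(\tau)}$. It follows that
$$F(\tau)\ge27\,C\tau\qquad\text{and}\qquad\Delta F(\tau)=\sqrt{108\,C\tau F(\tau)}>10\sqrt{C\tau F(\tau)}.$$
So the event in Theorem A is contained in the event in Theorem B, and has probability at most $6P$. ∎

## References

[ACG] P. Auer, N. Cesa-Bianchi and C. Gentile. Adaptive and self-confident on-line learning algorithms. *J. Comput. Syst. Sci.* 64 (2002), 48–75.

[D+] M. Daliri, J. Freire, C. Musco, A. Santos and H. Zhang. Simple analysis of priority sampling. *SOSA* 2024. arXiv:2308.05907.

[DLT] N. Duffield, C. Lund and M. Thorup. Priority sampling for estimation of arbitrary subset sums. *J. ACM* 54(6), 2007.

[HR] J. Hájek and A. Rényi. Generalization of an inequality of Kolmogorov. *Acta Math. Acad. Sci. Hungar.* 6 (1955), 281–283.

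[S] M. Szegedy. The DLT priority sampling is essentially optimal. *STOC* 2006.

[T] M. Thorup. Bottom-k and priority sampling, set similarity and subset sums with minimal independence. *STOC* 2013. Section and theorem numbers refer to the full version, arXiv:1303.5479.
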